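# UNIVERSAL AMPLITUDE OF THE INTERFACIAL-SURFACTANT INSTABILITY OF COUETTE FLOW AND ITS UNBOUNDED GROWTH AT EXTREME SHEAR RATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longwave equations for a sheared film carrying insoluble surfactant are studied analytically. Simulations by Frenkel and Halpern indicated that the instability of this flow does not saturate at small amplitude. We prove that, on long intervals, arbitrarily small disturbances grow to a level given by an absolute constant, whatever the shear rate and the surface diffusivity. Without diffusion, generic infinitesimal disturbances do so. We then show that the deviations are not limited to order one. As the shear tends to zero, generic infinitesimal disturbances violate any prescribed positive upper and lower bounds on the thickness and concentration. As the shear tends to infinity, so does every fixed non-flat disturbance, however small.

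## 1. Introduction

An insoluble surfactant can destabilize a creeping two-layer flow, provided there is shear at the interface [1, 2]. In many other film instabilities shear has the opposite role: it arrests the growth at an amplitude that decreases as the shear increases [3]. Frenkel and Halpern [4] asked which effect prevails for a thin film under a much thicker layer. They simulated the longwave equations for five shear rates, found deviations of order one each time, and supported this with a dominant-balance argument. They left open whether strong surface diffusion restores small-amplitude saturation, and they conjectured that the growth time diverges as the shear vanishes. Later computations found travelling waves and chaos in related thin-layer models [5, 6], and small-amplitude saturation for some finite thickness ratios [7]. The rigorous work known to us concerns films without shear [8–10].

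The difficulty is uniformity. It is standard that a linear instability reaches some parameter-dependent amplitude (see, e.g., [11]), but this is equally true of flows that saturate at small amplitude. Here we obtain an amplitude independent of the shear, the diffusivity and the period (Theorems 1 and 2). We also show that, without diffusion, the amplitude is unbounded in both limits of the shear rate (Theorems 3 and 4). The tools are series for unstable manifolds, as in the parameterization method [12], and the relative entropy method [13].

Section 2 gives the equations and their basic properties, and section 3 the estimates for normal modes. The theorems are stated and proved in section 4. Section 5 discusses their scope.

## 2. Problem formulation

### 2.1 Evolution equations

The film thickness $h$ and the surfactant concentration $\Gamma$ have period $L$ in $x$ and obey the equations of [4],
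$$h_t+J_x=0,\qquad \Gamma_t+(\Gamma U)_x=D\Gamma_{xx},\tag{1}$$
$$J=\tfrac12\tau h^2+Ph^3,\quad U=\tau h+\tfrac32Ph^2,\quad \tau=1-2C\Gamma_x,\quad P=Ch_{xxx}.\tag{2}$$
The parameter $C>0$ is inversely proportional to the shear rate, and $D\ge0$ is the surface diffusivity. The base state is $h=\Gamma=1$, and we write $\eta=h-1$, $g=\Gamma-1$.

Spatial averages are denoted by $\langle\cdot\rangle$ and the root mean square by $\|\cdot\|$. From (2),
$$J=\tfrac12Uh+\tfrac14Ph^3,\qquad \langle U/h\rangle=1.$$
We measure the amplitude by
$$\mathcal A(t)=\max_x\max\{h,\,1/h,\,\Gamma,\,1/\Gamma\}.$$
The notation $f\lesssim f'$ means $f\le\mathrm{const}\cdot f'$, and $\asymp$ means that this holds both ways. Constants are absolute unless stated otherwise.

### 2.2 Integral identities and well-posedness

Let $D=0$, and put
$$E=\langle\tfrac34h_x^2+\Gamma\log\Gamma-\Gamma+1\rangle,\qquad Y=\langle U^2/h+\tfrac34P^2h^3\rangle .$$
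Integrating by parts and substituting (2), we find
$$\begin{aligned}\frac{dE}{dt}&=\langle\Gamma_xU-\tfrac32h_{xxx}J\rangle=\frac{\langle U\rangle-Y}{2C}\\ &=-\langle\Gamma h_x+\tfrac34h_x^3\rangle-C\langle2h\Gamma_x^2-3h^2\Gamma_xh_{xxx}+\tfrac32h^3h_{xxx}^2\rangle,\end{aligned}\tag{3}$$
$$\frac d{dt}\Big\langle\frac\Gamma h\Big\rangle=\Big\langle\frac{\Gamma h_x(2J-Uh)}{h^3}-\frac{J\Gamma_x}{h^2}\Big\rangle=C\langle\Gamma_x^2-h\Gamma_xh_{xxx}+\tfrac12\Gamma h_xh_{xxx}\rangle,\tag{4}$$
$$\frac d{dt}\langle1/h\rangle=-2C\|h_{xx}\|^2+2C\langle\Gamma(\log h)_{xx}\rangle.\tag{5}$$
The energy $E$ is that of [8], and $\langle1/h\rangle$ is the entropy of [14]. The quadratic form in (3) is positive definite. When $\mathcal A$ is bounded, $Y$ is comparable to both $\|\tau\|^2+\|P\|^2$ and $\|U\|^2+\|J\|^2$.

Let $\mathcal X$ be the Besov space $B^{5/2}_{2,8}\times B^{3/4}_{2,8}$. It consists of continuous functions and contains $H^3\times H^1$ compactly.

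**Lemma 1.** *(i) Data in an $\mathcal X$-neighbourhood of a positive state in $H^3\times H^1$ have unique solutions on a common time interval. These are smooth for $t>0$ and depend smoothly on the data. (ii) If $D=0$, a solution continues as long as $\mathcal A$ stays bounded.*

*Proof.* (i) Write (1) as $u_t+A(u)u=f(u)$, with $f=-(h^2/2,\Gamma h)_x$. Both $A(u):H^3\times H^1\to H^{-1}\times H^{-1}$ and $f$ are polynomial in $u\in\mathcal X$, and $\mathcal X$ is the $L^8$ trace space of this pair.

For a positive $u\in H^3\times H^1$, pair $A(u)(\phi,\psi)$ with $(\frac32(\phi-\phi_{xx}),\psi/\Gamma)$. The result is the quadratic form of (3) in $(\psi_x,\phi_{xxx})$, plus $D\langle\psi_x^2/\Gamma\rangle$, plus lower-order terms. Hence $-A(u)$ generates an analytic semigroup. In a Hilbert space this implies maximal $L^8$ regularity. For smooth $A$ and $f$, maximal regularity gives local existence, uniqueness and smooth dependence in the trace space, and invariance under translations gives smoothing [15, Ch. 5].

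(ii) Constants here may depend on $C$, $L$, the solution and the finite time interval. By (3), $\|h_x\|$ and $\int Y\,dt$ are bounded. Since $Y=\langle\tau^2h+3\tau Ph^2+3P^2h^3\rangle$,
$$\begin{aligned}Y'&=\langle2U\tau_t+6JP_t\rangle+O(\|J_x\|_\infty Y)\\&=-4C\langle\Gamma U_x^2\rangle-6C\|J_{xx}\|^2+\langle(U^2)_x\tau\rangle+O(\|J_x\|_\infty Y).\end{aligned}$$
As $\tau=4U/h-6J/h^2$, the third term equals $\langle\frac83U^3h_x/h^2+6U^2(J/h^2)_x\rangle$. Using $\|f\|_{L^6}^3\lesssim\|f\|^2\|f\|_{H^1}$, we bound the last two terms by a multiple of $Y(Y^{1/2}+\|U_x\|+\|J_{xx}\|)$. Thus $Y'\lesssim(1+Y)Y$, and $Y$ is bounded by Gronwall's lemma. The orbit is then bounded in $H^3\times H^1$, so it continues by (i) and compactness. ∎

## 3. Normal modes of infinitesimal disturbances

Put $B=2C+D$. In the frame moving with unit speed, the modes $e^{i\alpha x+\lambda t}$ satisfy
$$\lambda^2+b_1\lambda+b_0-iC\alpha^3=0,\qquad b_1=C\alpha^4+B\alpha^2,\quad b_0=C(B-\tfrac32C)\alpha^6.\tag{6}$$
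Eliminating $\operatorname{Im}\lambda$ shows that the larger real part $\gamma(\alpha)$ is the unique root above $-b_1/2$ of
$$(\gamma^2+b_1\gamma+b_0)(2\gamma+b_1)^2=C^2\alpha^6.\tag{7}$$
The left side increases with $\gamma$ wherever it is positive on this range.

We call $\alpha>0$ *admissible* if it is a multiple of $2\pi/L$. The function $\gamma$ is analytic for $\alpha>0$, and $\gamma\sim(C/2)^{1/2}\alpha^{3/2}$ at zero. So two different admissible wavenumbers can have the same growth rate only for countably many $L$. We call these periods *exceptional*.

Define
$$\ell=\max(C^{1/5},B^2/C),\quad a=(C/\ell)^{1/2},\quad \nu=a^5/C^2,\quad\beta=Ba/C .$$
Then $\max(\nu,\beta)=1$ and $a\le\beta/2$. The scaled growth rate $\sigma=\gamma\ell/a$, as a function of $k=\alpha\ell$, satisfies (7) with $b_1=\nu k^4+\beta k^2$, $b_0=\nu(\beta-\frac32a)k^6$ and right side $k^6$.

If $\sigma>0$, then $4\sigma^4\le k^6$ and $\sigma b_1^3\le k^6$. If $k\le1/5$, the left side at $\sigma=k^2$ is less than $20k^8<k^6$. Therefore
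$$\sigma(k)\le\min(k^{3/2},\,1,\,\nu^{-3}k^{-6}),\qquad \sigma(k)>k^2\ \text{ for }0<k\le\tfrac15.\tag{8}$$

For $D=0$ and weak shear we need another scaling. With $y=C\gamma$, $\mu=1/(C\alpha)$ and $\chi=C^2\alpha^4$, equation (7) reads
$$\big(\mu^2y^2+(2+\mu^2\chi)y+\tfrac12\chi\big)(2+\mu^2\chi+2\mu^2y)^2=1 .$$
Hence $y=\frac18+O(\mu^2+\chi)$ for small $\mu$ and $\chi$. Also $2\chi+16\mu^2y^2\le1-8y$ whenever $y>0$; in particular $\gamma\le1/(8C)$.

If $L\ge2\pi C^{2/3}$, some admissible $\alpha$ lies in $[C^{-2/3},2C^{-2/3}]$. Comparing with it, we see that for large $C$ the fastest admissible mode has
$$y=\tfrac18-O(C^{-2/3}),\qquad \mu^2\asymp\chi\asymp C^{-2/3}.\tag{9}$$

## 4. Nonlinear evolution

### 4.1 A universal amplitude

**Theorem 1.** *There is an absolute constant $\delta>0$ with the following property. For all $C>0$, $D\ge0$ and $L\ge10\pi\ell$, equations (1) have a smooth positive solution for $t\le0$ which tends to the base state, with all derivatives, as $t\to-\infty$, and which satisfies*
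$$\min_x\Gamma(x,0)\le1-\delta,\qquad\max_x\Gamma(x,0)\ge1+\delta .$$

We first describe the construction, which will be used twice. Take a normal mode $w_1$ with growth rate $\sigma\asymp1$, wavenumber $k\asymp1$ and frequency $|\omega|\lesssim1$. Consider real series
$$w=\sum_{n\ge1}\sum_{|j|\le n}w_{nj}\,e^{n\sigma T+ij(kX+\omega T)}\tag{10}$$
with norm $\sum r^n|w_{nj}|$. They form a Banach algebra, and do so also with the extra weight $n$ or $1+|j|$. The derivative $\partial_T$ acts as $s=n\sigma+ij\omega$, and $\partial_X$ as $i\kappa$ with $\kappa=jk$. Note that $|\kappa|\lesssim|s|\asymp n$.

Write the equations as $\mathcal Lw=N(w)$, with $N$ at least quadratic, so that $N(w)$ contains only terms with $n\ge2$. Suppose that $w_1$ has norm $O(r)$ and that $\mathcal L^{-1}N$ is analytic near zero with absolute bounds. Then $w\mapsto w_1+\mathcal L^{-1}N(w)$ is a contraction on a ball of radius $O(r)$, for an absolute $r>0$. Its fixed point is a smooth solution for $e^{\sigma T}<r$, with
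$$w=w_1+O(e^{2\sigma T}).\tag{11}$$
Each of its $X$-derivatives has an absolute bound at $e^{\sigma T}=r/2$.

To bound $\mathcal L^{-1}$ we use the following observation. Suppose the roots $\lambda_\pm$ of $\Delta(s)=p_2s^2+p_1s+p_0$ have real parts at most $\sqrt n\,\sigma$, where $n\ge2$. Then $|s-\lambda_\pm|\ge(n-\sqrt n)\sigma\gtrsim|s|$, so $|s-\lambda_\pm|\gtrsim|s|+|\lambda_\pm|$. Multiplying the two bounds gives
$$|\Delta(s)|\gtrsim|p_2||s|^2+|p_1||s|+|p_0|.\tag{12}$$

*Proof of Theorem 1.* Choose the admissible $k$ that maximizes $\sigma(k)/\sqrt k$. Some admissible value lies in $(\frac1{10},\frac15]$, so by (8) the maximum exceeds $10^{-3/2}$. By (8) again, $k\asymp1$ and $\sigma\asymp1$, and the frequency is bounded by the scaled form of (6). The choice of $k$ ensures that
$$\sigma(jk)\le\sqrt j\,\sigma(k)\qquad(j\ge1).\tag{13}$$

Put $X=(x-t)/\ell$, $T=at/\ell$, $\eta=a\zeta$, $p=ag_X$ and $q=a\nu\zeta_{XXX}$. Equations (1) become exactly
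$$\zeta_T+\nu\zeta_{XXXX}-g_{XX}=-(N_1)_X,\qquad g_T+\zeta_X+\tfrac32a\nu\zeta_{XXXX}-\beta g_{XX}=-(N_2)_X,$$
where
$$N_1=\tfrac12\zeta^2-\zeta(1+h)p+\zeta(1+h+h^2)q,\qquad N_2=g\zeta-2(\Gamma h-1)p+\tfrac32(\Gamma h^2-1)q .$$
These are polynomials in $w=(\zeta,g,p,q)$ with bounded coefficients and no linear terms.

For the coefficients with index $(n,j)$, $n\ge2$, we get
$$\zeta=-i\kappa\frac{(s+\beta\kappa^2)N_1-\kappa^2N_2}{\Delta},\qquad g=-i\kappa\frac{(s+\nu\kappa^4)N_2-(i\kappa+\frac32a\nu\kappa^4)N_1}{\Delta},$$
$$\Delta=s^2+(\nu\kappa^4+\beta\kappa^2)s+\nu(\beta-\tfrac32a)\kappa^6-i\kappa^3 .$$
Let $S_2=|s|+\beta\kappa^2$ and $S_4=|s|+\nu\kappa^4$. By (13) and $|j|\le n$, estimate (12) applies and gives $|\Delta|\gtrsim S_2S_4+|\kappa|^3$. With $|N|=|N_1|+|N_2|$, it follows that
$$|\zeta|\lesssim\Big(\frac{|\kappa|}{S_4}+\frac{|\kappa|^3}{|\Delta|}\Big)|N|,\qquad|g|\lesssim\Big(\frac{|\kappa|}{S_2}+\frac{\kappa^2}{|\Delta|}\Big)|N| .$$
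Both brackets are bounded, since $|\kappa|\lesssim|s|$. Because $a\le\beta/2$, they remain bounded after multiplication by $a\nu|\kappa|^3$ and $a|\kappa|$, respectively. So all four components of $w$ are bounded by a multiple of $|N|$.

The normal mode with $g$-coefficient $1$ has $\zeta$-coefficient $-k^2/(\sigma+i\omega+\nu k^4)$, which is bounded. The construction therefore applies. At $e^{\sigma T}=r/2$, (11) gives $g=r\cos(kX+\omega T)+O(r^2)$. For $r$ small enough, $h$ and $\Gamma$ are positive and we may take $\delta=r/2$. A shift of time completes the proof. ∎

### 4.2 Generic disturbances

**Theorem 2.** *There are absolute constants $\delta,\Lambda>0$ with the following property. Let either $D=0$, or $C\le1$ and $D\le C^{3/5}$. Let $L\ge\Lambda\max(C^{1/5},C^{2/3})$ be non-exceptional. Suppose $u_0\in H^3\times H^1$ has a nonzero component along the fastest admissible mode, whose growth rate is $\gamma$. Then, for all sufficiently small $\varepsilon>0$, the solution with data $(1,1)+\varepsilon u_0$ reaches $\mathcal A\ge1+\delta$. It first does so at the time $\gamma^{-1}\log(1/\varepsilon)+O(1)$, where $O(1)$ is bounded as $\varepsilon\to0$.*

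The condition on $u_0$ excludes only a subspace of codimension two.

*Proof.* We construct a solution $\bar u$ that grows from the fastest mode to an absolute amplitude, and then show that the given solution follows it. Let $C_0\ge1$ be a large absolute constant.

*The case $C\le C_0$.* Here $\nu=\min(1,C^3/B^5)\gtrsim1$, and $L\ge10\pi\ell$ if $\Lambda$ is large. By (8), the fastest mode has $k\asymp1$ and $\sigma\asymp1$. It also satisfies (13). So the proof of Theorem 1 supplies $\bar u$.

*The case $C>C_0$, $D=0$.* Use the variables (9), and set
$$T=t/C,\quad \Gamma=1+\mu G,\quad U_0=1/\langle1/h\rangle,\quad U=U_0+\mu W,\quad q=\chi h_{XXX}.$$
Here $X$ is $\alpha$ times the coordinate in the frame moving with speed $U_0/2$. Then $P=\mu q$ and $\tau=1-2G_X$, and (1)–(2) are equivalent to
$$\begin{aligned}\eta_T+(\tfrac12W+\tfrac14q)_X&=-(N_1)_X,\\ \mu G_T+(W+\tfrac12G)_X&=-(N_2)_X,\\ 2G_X-\eta+\mu W-\tfrac32\mu q&=N_3+\mu N_4,\end{aligned}\tag{14}$$
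where
$$\begin{aligned}N_1&=\tfrac12W\eta+\tfrac14(h^3-1)q,& N_2&=\tfrac12(U_0-1)G+\mu GW,\\ N_3&=1-U_0/h-\eta,& N_4&=W\eta/h+\tfrac32\eta q .\end{aligned}$$

We use (10) with $k=1$, $\sigma=y$, $\langle\eta\rangle=\langle G\rangle=0$, and the norm
$$\sum r^n\big[(n+\chi j^4)|\eta_{nj}|+(1+|j|)(|G_{nj}|+|W_{nj}|)\big].$$
The $N_i$ are analytic and at least quadratic. Of these, $N_1,N_2,N_4$ take values in the algebra with weight $1+|j|$. The term $N_3$ depends on $\eta$ alone and takes values in the algebra with weight $n$. So it suffices to bound each bracket in the norm by
$$|N|:=(1+|j|)(|N_1|+|N_2|+|N_4|)+n|N_3| .$$

For $j=0$ we have $N_3=0$ and $W=N_4$. For $j\ne0$, eliminating $W$ and $G$ from (14) gives
$$\Delta\,\eta=-ij\,(2j^2+\tfrac i2\mu j+\mu^2s)(N_1-\tfrac12N_2)+(\tfrac14j^2-\tfrac i2\mu js)(N_3+\mu N_2+\mu N_4),$$
$$\Delta=\mu^2s^2+(2j^2+\mu^2\chi j^4+i\mu j)s+\tfrac12\chi j^6-\tfrac14j^2+\tfrac i2\mu\chi j^5 .$$
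Up to imaginary shifts, the roots of $\Delta$ are $C$ times those of (6) at wavenumber $j\alpha$. Their real parts are thus at most $y$.

For $j=1$ the growing root tends to $1/8$ as $C\to\infty$. So the frequency is bounded, and by (14) so is the mode with $\eta$-coefficient $1$.

For $n\ge2$, estimate (12) and $|s|\gtrsim1$ give $|\Delta|\gtrsim(|s|+\chi j^4)(j^2+\mu^2|s|)$. Moreover,
$$(j^2+\mu|j||s|)\Big(\frac1{|s|}+\frac\mu{|j|}\Big)\lesssim j^2+\mu^2|s| .$$
Together these yield $(n+\chi j^4)|\eta|\lesssim|N|$. The first equation of (14) then bounds $|jW|$, and the third bounds $|jG|$.

The construction now gives $\bar u$, with $\eta=r\cos(X+\omega T)+O(r^2)$ at $e^{yT}=r/2$. Since $U_0-1=O(e^{2yT})$, the displacement of our frame from a uniformly moving one is of second order.

*Following $\bar u$.* Now fix $C,D,L,u_0$ and let constants depend on them. This step is in the spirit of [11]. Let $\Phi_t$ be the solution map for disturbances in $\mathcal X$, and let $S_t$ be its derivative at zero. The leading eigenvalues are a simple conjugate pair, so $\|S_t\|\lesssim e^{\gamma t}$. For $t\le1$ and small $u,u'$, Lemma 1 gives
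$$\|\Phi_tu-\Phi_tu'-S_t(u-u')\|_{\mathcal X}\lesssim(\|u\|_{\mathcal X}+\|u'\|_{\mathcal X})\|u-u'\|_{\mathcal X}.$$
Apply Duhamel's formula over unit time steps and sum the geometric series. By induction,
$$\|\Phi_tu-S_tu\|_{\mathcal X}\lesssim e^{2\gamma t}\|u\|^2_{\mathcal X},\qquad\|\Phi_tu-\Phi_tu'\|_{\mathcal X}\lesssim e^{\gamma t}\|u-u'\|_{\mathcal X},\tag{15}$$
as long as $e^{\gamma t}(\|u\|_{\mathcal X}+\|u'\|_{\mathcal X})$ is below a fixed small number.

Let $z\ne0$ be the coefficient of $u_0$ along the mode that generates $\bar u$, with time normalized as in (11). Define $t_\varepsilon$ by $\varepsilon|z|e^{\gamma t_\varepsilon}=1$, and translate in $x$ to match the phases. By (11) and the first estimate in (15), for each large $t'$,
$$\limsup_{\varepsilon\to0}\|\Phi_{t_\varepsilon-t'}(\varepsilon u_0)-\bar u(-t')\|_{\mathcal X}\lesssim e^{-2\gamma t'} .$$
Fix a large $t_0$ and apply the second estimate over the time $t'-t_0$. The corresponding limit superior at $-t_0$ is $O(e^{-\gamma t'})$. It therefore vanishes, since $t'$ is arbitrary.

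By continuous dependence, up to translations in $x$,
$$\Phi_{t_\varepsilon+t}(\varepsilon u_0)\to\bar u(t)\quad\text{uniformly in }x,\tag{16}$$
for every $t$ up to which $\bar u$ remains smooth and positive. Before the time $t_\varepsilon-t_0$ the disturbance is small, by (15). The theorem follows. ∎

### 4.3 Weak shear

**Theorem 3.** *Let $D=0$. For every $K>1$ there is $C_K$ such that, for $C\ge C_K$, the solutions of Theorem 2 reach $\mathcal A>K$ for all sufficiently small $\varepsilon$.*

*Proof.* By (16) and Lemma 1(ii), it suffices to show that $\bar u$ reaches $\mathcal A>K$. Suppose instead that $\mathcal A\le K$ for all times, along a sequence $C\to\infty$.

Restart the clock $T$ at the moment when $e^{yT}=r/2$. At that moment $G$ is bounded. Along a subsequence, $h$ converges smoothly to a positive non-constant $2\pi$-periodic function $H_0$ of mean $1$.

*The limit equation.* For a positive $h$, define
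$$\mathcal G[h]_X=\tfrac12(1-U_0/h),\quad\langle\mathcal G\rangle=0,\qquad V[h]=\tfrac14U_0\,\mathcal G[h],\qquad\Pi[h]=\langle\mathcal G[h]_X^2\rangle,$$
where $U_0=1/\langle1/h\rangle$. Integration by parts gives
$$\Pi[h]=\langle(h^{-2})_X\,V[h]\,h\rangle.\tag{17}$$
Let $H$ solve
$$H_T=(V[H]H)_X,\qquad H(\cdot,0)=H_0.\tag{18}$$
In the mass coordinate $m$, defined by $dm=H\,dX$, this is the ordinary differential equation
$$H_T=\tfrac18U_0(H-U_0),$$
where $1/U_0$ is the $m$-average of $H^{-2}$. It preserves the length $\int dm/H=2\pi$. Its solution is an affine function of $H_0(m)$, and it stays smooth while $H$ and $1/H$ are bounded.

The difference $\max H-\min H$ grows at the relative rate $U_0/8\ge\frac18\min H$. Hence there is a time $T_*$ up to which $H$ is smooth and positive, and at which $H$ takes a value outside $[1/K,K]$. We obtain a contradiction by showing that a translate of $h(\cdot,T_*)$ tends to $H(\cdot,T_*)$ in $L^2$.

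Below, constants may depend on $K$, $T_*$ and $H$. Integrals are over $[0,T]$, and all estimates are uniform for $T\le T_*$.

*Step 1: a priori bounds.* By (3), $dE/dT+Y/4\lesssim1$. We have
$$E\asymp\mu^2(\|G\|^2+\chi\|h_X\|^2),\qquad P=\mu\chi h_{XXX},\qquad \|h_X\|\lesssim\|h_{XXX}\|^{1/3}.$$
With $\chi\asymp\mu^2$, these give $E\lesssim\mu^2(1+Y)$. Since $E(0)\lesssim\mu^2$, the differential inequality yields
$$E\lesssim\mu^2,\qquad\|G\|\lesssim1,\qquad\int Y\,dT\lesssim1 .$$
Identity (4) becomes
$$\frac d{dT}\langle\Gamma/h\rangle+\tfrac12\chi\langle\Gamma h_{XX}^2\rangle=\|G_X\|^2-\langle hG_XP\rangle-\tfrac12\mu\chi\langle G_Xh_Xh_{XX}\rangle .\tag{19}$$
The Gagliardo–Nirenberg inequality $\|h_Xh_{XX}\|\lesssim\|h\|_\infty\|h_{XXX}\|$ bounds the last two terms by a multiple of $\|G_X\|\|P\|$. Consequently,
$$\int\|h_{XX}\|^2dT\lesssim\chi^{-1},\qquad\int\|h_X\|^2dT\lesssim\chi^{-1/2}\asymp\mu^{-1}.\tag{20}$$

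*Step 2: the surface velocity becomes uniform.* Pass to the frame moving with speed $v=\langle\Gamma U\rangle/2$. With $\tilde J=J-vh=\frac12h(U-2v)+\frac14Ph^3$, the equations are
$$\mu h_T+\tilde J_X=0,\qquad\mu^2G_T+[\Gamma(U-v)]_X=0 .$$
Given a smooth $\theta(X,T)$, let $\Theta$ be the mean-zero antiderivative of $\theta-\langle\theta\rangle$. We test the second equation with $\Theta$, as is done for the effective viscous flux of a compressible fluid [16]. This gives
$$\int\langle\theta(U-2v)\rangle dT+\mu\int\langle\theta G(U-v)\rangle dT=\mu^2\big[\langle G\Theta\rangle\big]_0^T-\mu\int\langle G\,\mu\Theta_T\rangle dT.\tag{21}$$

First take $\theta=U_0/h$, for which the first integrand is $U_0-2v$. From
$$\mu(1/h)_T=(\tilde J/h^2)_X+2\tilde Jh_X/h^3$$
we get $\|\mu\Theta_T\|\lesssim\|\tilde J\|(1+\|h_X\|)$. So (20) and (21) give $\int(U_0-2v)\,dT=O(\mu^{1/2})$.

Put $\tilde U=U-U_0$. Then $\langle\tilde U/h\rangle=0$ and $\langle\tilde U\rangle=2v-U_0-\mu\langle GU\rangle$. Identity (3) now reads
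$$2\frac{dE}{dT}+\langle\tilde U^2/h+\tfrac34P^2h^3\rangle=\langle\tilde U\rangle .$$
Therefore $\int(\|\tilde U\|^2+\|P\|^2)\,dT\lesssim\mu^{1/2}$. It follows that $U-2v$, $2v-U_0$, $\tilde J$ and $(G-\mathcal G[h])_X$ all tend to zero in $L^2$ of space and time.

*Step 3: $h$ nearly solves (18).* Let $f=H^{-2}$ and take $\theta=f_Xh$. Now $\mu\theta_T=\mu f_{XT}h-f_X\tilde J_X$, so $\mu\Theta_T\to0$ in $L^2$. Dividing (21) by $\mu$ gives
$$\frac1{2\mu}\int\langle f_Xh(U-2v)\rangle dT=-\int\langle f_XV[h]h\rangle dT+o(1).$$
The capillary part of $\mu^{-1}\int\langle f_X\tilde J\rangle dT$ is $-\frac14\chi\int\langle(f_Xh^3)_Xh_{XX}\rangle dT$, which is $O(\chi^{1/4})$ by (20). Hence
$$\big[\langle fh\rangle\big]_0^T=\int\langle f_Th-f_XV[h]h\rangle dT+o(1).$$
Also, (19), Step 2 and $\Gamma=1+\mu G$ give
$$\big[\langle1/h\rangle\big]_0^T\le\int\Pi[h]\,dT+o(1).$$
By (17) and (18), $H$ satisfies both relations as equalities, without error terms.

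*Step 4: relative entropy.* Let
$$R=\langle1/h-1/H+f(h-H)\rangle=\Big\langle\frac{(h-H)^2}{hH^2}\Big\rangle\asymp\|h-H\|^2.$$
Step 3 shows that $R(T)\le o(1)+\int\Psi[h]\,dT$, where
$$\Psi[h]=\Pi[h]-\Pi[H]+\langle f_T(h-H)\rangle-\big\langle f_X(V[h]h-V[H]H)\big\rangle .$$
Clearly $\Psi[H]=0$. Varying (17) at $H$ in a direction $\phi$, the variation of the factor $(h^{-2})_X$ contributes
$$\langle2\phi H^{-3}(V[H]H)_X\rangle=-\langle f_T\phi\rangle .$$
This cancels the term with $f_T$ in $\Psi$, and the remaining variation cancels the last term. So the first variation of $\Psi$ vanishes at $H$.

Between $h$ and $H$, the second variation is $O(\|\phi\|^2)$. Indeed, $U_0$ and $\mathcal G$ involve only averages and antiderivatives of $1/h$. Thus $|\Psi[h]|\lesssim R$, and Gronwall's lemma gives $R(T_*)\to0$. This contradicts $1/K\le h\le K$. ∎

### 4.4 Strong shear

**Theorem 4.** *Let $D=0$. Fix $L$, $K>1$, and smooth positive data $(h_0,\Gamma_0)$ with $h_0$ non-constant. For all sufficiently small $C$, the solution reaches $\mathcal A>K$ before the time $t_s=1/\max(-h_0')$.*

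*Proof.* For $t<t_s$ the system
$$H_t+HH_x=0,\qquad\bar\Gamma_t+(\bar\Gamma H)_x=0$$
has a smooth solution with the given data, and
$$\bar\Gamma(x+th_0(x),t)=\frac{\Gamma_0(x)}{1+th_0'(x)}.$$
(This is the concentration that precedes a delta shock; cf. [17].) Choose $t_*<t_s$ such that $\max\bar\Gamma(\cdot,t_*)>K$.

Suppose that $\mathcal A\le K$ up to $t_*$ along a sequence $C\to0$. By Lemma 1(ii), these solutions exist up to $t_*$. Constants below may depend on everything except $C$.

Since $\|h_x\|^2\lesssim\|h_{xx}\|$, identity (5) gives
$$\frac d{dt}\langle1/h\rangle+C\|h_{xx}\|^2\lesssim C.\tag{22}$$
Also $\langle h_x^4\rangle\lesssim\|h_{xx}\|^2$, so $\int\langle|h_x|^3\rangle dt\lesssim C^{-3/4}$. The last form of (3) then yields
$$\int(\|\tau-1\|^2+\|P\|^2)\,dt\lesssim C^{1/4}.$$
Thus $J-h^2/2$ and $U-h$ tend to zero in $L^2$.

Define $f$ and $R$ as in section 4.3, with the present $H$. The mean $\langle1/H\rangle$ is constant and $f_t=-Hf_x$. So (22) gives
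$$R'\le O(C)+\big\langle f_x\big[\tfrac12(h-H)^2+J-\tfrac12h^2\big]\big\rangle .$$
By Gronwall's lemma, $h\to H$ in $L^2$, and hence $U\to H$ in $L^2$.

Any weak-* limit of $\Gamma$ therefore solves the continuity equation with the smooth velocity $H$ and the data $\Gamma_0$. By uniqueness it equals $\bar\Gamma$. This forces $\bar\Gamma\le K$ up to $t_*$, a contradiction. ∎

## 5. Discussion and conclusions

We have proved that the interfacial-surfactant instability of a thin sheared film carries small disturbances to an amplitude that no choice of shear rate can reduce. This is the conclusion drawn from simulations in [4].

Theorem 1 extends it to every diffusivity. There is thus no threshold in $D$ above which all small disturbances on long intervals remain small, although the interval length used in the theorem grows like $D^2/C$.

Theorems 3 and 4 strengthen the conclusion itself: without diffusion, no finite bound on $\mathcal A$ holds uniformly at either end of the range of shear rates. At weak shear the mechanism is the solvable equation (18), in which thin parts of the film thin further and thick parts thicken. At strong shear it is the compression of surfactant by a steepening wave. The steepening that saturates surfactant-free instabilities is here a cause of large deviations.

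The growth time is also settled for infinitesimal data. Let $D=0$, and let $t_1$ be the first time at which $\min\Gamma=1/2$, as in [4]. Estimate (15) and $\gamma\le1/(8C)$ give
$$\liminf_{\varepsilon\to0}\frac{t_1}{\log(1/\varepsilon)}\ge8C .$$
By (9), the coefficient $8C$ is asymptotically exact for the time in Theorem 2. This confirms the conjecture of [4] in the limit $\varepsilon\to0$, though not for noise of a fixed size.

Several questions remain open. We have not evaluated $\delta$. The theorems show that a large excursion occurs, but they do not exclude a later return to small amplitude, and Theorems 3 and 4 do not identify which of the four bounds in $\mathcal A$ fails first. For large $D$, we obtain particular arbitrarily small disturbances rather than generic ones. In Theorem 4 the disturbance is fixed before $C\to0$, and we do not know whether infinitesimal disturbances behave in the same way. Finally, all the results concern the model (1). Once the deviations are large enough, effects that it omits, such as van der Waals forces or a nonlinear equation of state, must be taken into account.
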